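# Finite-time quenching for the nonlocal MEMS equation with arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavallaris, Lacey and Nikolopoulos proved that radially decreasing solutions of the nonlocal parabolic MEMS equation in a ball quench in finite time above the steady-state threshold $\lambda^*$. We prove that *all* solutions quench for $\lambda>\lambda^*$ in balls of every dimension, in doubly symmetric convex planar domains, and in generic smooth planar domains. In every smooth bounded domain of any dimension, we prove the same above a finite threshold that also counts steady states with ruptures. In all cases the quenching time is bounded independently of the initial data.

## 1. Results

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer normal $\nu$, and let $\alpha,\lambda>0$. Consider
$$u_t-\Delta u=\frac{\lambda}{(1-u)^2\big(1+\alpha\int_\Omega(1-u)^{-1}\big)^2},\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0, \tag{1}$$
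where $u_0\in C(\overline\Omega)$, $0\le u_0<1$ and $u_0|_{\partial\Omega}=0$. There is a unique maximal solution $u\in C^{2,1}(\overline\Omega\times(0,T))$ with $0\le u<1$. If $T<\infty$, then $\max u(\cdot,t)\to1$ as $t\to T$, and $u$ is said to *quench*. Let $\lambda^*$ be the supremum of the $\lambda$ for which (1) has a classical steady state.

**Previous results.** The comparison principle fails for (1). Quenching for sufficiently large $\lambda$ or for special data, under additional hypotheses, was proved in [7, 8, 9]. The best result at the threshold is due to Kavallaris, Lacey and Nikolopoulos [10]:

> If $\Omega$ is a ball, $u_0$ is radial and decreasing, and $\lambda>\lambda^*$, then $T<\infty$.

They expected this to hold for non-monotone data and more general domains. The 2026 paper of Wei and Zhang [14] still records the result in this radial form. For strictly star-shaped domains in dimensions 2 and 3 and large $\lambda$, that paper excludes only those global solutions which stay uniformly away from $1$. I know of no earlier result at the threshold for general nonradial data.

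**New results.** Write $v=1-u$ and $H(v)=1+\alpha\int_\Omega v^{-1}$. A *generalized steady state* is a function $v:\overline\Omega\to[0,1]$ such that:

- $v=1$ on $\partial\Omega$, and $v^{3/2}$ is Lipschitz;
- $v^{-1}\in L^q(\Omega)$ for every $q<3$;
- $\Delta v=\lambda H(v)^{-2}v^{-2}$ in distributions.

Such a $v$ is smooth on $\{v>0\}$, up to $\partial\Omega$. It is classical exactly when it has no zeros, or *ruptures*. Let $\lambda^\sharp\ge\lambda^*$ be the supremum of the $\lambda$ admitting a generalized steady state.

**Theorem A.** *Let $\Omega$ be any smooth bounded domain in $\mathbb R^N$, $N\ge1$.*

1. *$\lambda^\sharp<\infty$.*
2. *If $\lambda>\lambda^\sharp$, there is $T_0(\Omega,\alpha,\lambda)<\infty$ such that $T\le T_0$ for every $u_0$.*
3. *For any $\lambda$, if $T=\infty$, then $1-u(\cdot,t_j)$ converges weakly in $H^1(\Omega)$ to a generalized steady state along some sequence $t_j\to\infty$.*

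Give the set of smooth bounded planar domains the $C^\infty$ topology, in which nearby boundaries are normal graphs over one another. This is a Baire space.

**Theorem B.** *Fix $\alpha>0$. Then $\lambda^\sharp=\lambda^*$ in each of these cases:*

- *(a) $\Omega$ is a ball in $\mathbb R^N$, for any $N\ge1$;*
- *(b) $\Omega\subset\mathbb R^2$ is convex and symmetric about two perpendicular lines, for example an ellipse;*
- *(c) $\Omega$ belongs to a residual, hence dense, set of smooth bounded planar domains.*

*In these domains, for every $\lambda>\lambda^*$, all solutions quench by a time independent of $u_0$.*

The threshold in Theorem B is optimal, because classical steady states are global solutions. I do not prove that $\lambda^\sharp=\lambda^*$ in every domain.

**Method.** As in [10], we study times at which $\|u_t\|_2$ is small. We replace the radial barrier used there by a compactness theorem for approximate steady states. Compactness for exact solutions of the local elliptic and parabolic equations is known [6, 12]. Here the error is small only in $L^2$, the nonlocal coefficient might tend to zero, and ruptures might approach the boundary. To prove Theorem B, we then approximate rupture states by classical ones.

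Besides standard elliptic theory, we use two published results.

**(DWW)** [6, Theorem 1.2]. Let $w\ge0$ be a $C^{2/3}\cap H^1$ distributional solution of $\Delta w=w^{-2}$, with $w^{-2}\in L^1$. Suppose that $w$ is stationary, meaning
$$\operatorname{div}\big(\nabla w\otimes\nabla w-(\tfrac12|\nabla w|^2-w^{-1})I\big)=0.$$
Then $\{w=0\}$ has Hausdorff dimension at most $N-2$.

**(Br)** [3, Sections 2–3 and Theorems 6.1–6.2]. Let $0\le u\in H^1(\mathbb R^N)\cap C(\mathbb R^N)$ be supported in $\overline B_R$. Its continuous Steiner symmetrizations $u^t$, $t\ge0$, in a given direction have the following properties.

- They are supported in $\overline B_R$, are equimeasurable with $u$, and satisfy $\|\nabla u^t\|_2\le\|\nabla u\|_2$.
- $\varphi(u)^t=\varphi(u^t)$ for continuous nondecreasing $\varphi$ with $\varphi(0)=0$.
- If $u$ is $L$-Lipschitz, then $|u^t-u|\le LRt$.

Suppose also that $u$ is $C^1$ on $\{0<u<\sup u\}$ and that $\|\nabla u\|_2^2-\|\nabla u^t\|_2^2=o(t)$ in every direction. Then $\{0<u<\sup u\}$ is the union of a set where $\nabla u=0$ and countably many open annuli, on each of which $u$ is radial about the centre of that annulus.

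## 2. Limits of approximate solutions

For a positive $C^2$ function $v$ and a constant $f\ge0$, put
$$\mu=fv^{-2},\qquad g=\Delta v-\mu,\qquad S=\nabla v\otimes\nabla v-\big(\tfrac12|\nabla v|^2-f/v+f\big)I .$$
Then
$$\Delta(v^2/2)=|\nabla v|^2+f/v+gv,\qquad \operatorname{div}S=g\nabla v. \tag{2}$$
Testing with cutoff functions gives
$$\int_{B_r}|\nabla v|^2\le C\int_{B_{2r}}(r^{-2}v^2+r^2g^2),\qquad \int_{B_r}\mu\le C\int_{B_{2r}}(r^{-2}v+|g|). \tag{3}$$

For balls with a fixed centre, let $y$ denote the displacement from the centre, and set
$$m=r^{-N}\!\int_{B_r}\!v^2,\quad h=r^{1-N}\!\int_{\partial B_r}\!v^2,\quad D=r^{2-N}\!\int_{B_r}\!|\nabla v|^2,\quad P=r^{2-N}\!\int_{B_r}\!\frac fv .$$
Integrating $\Delta(v^2/2)$ and $\operatorname{div}(Sy)$ over $B_r$ gives
$$\begin{aligned} rh'&=2(D+P)+2r^{2-N}\int_{B_r}gv,\\ r(D-2P)'&=2r^{3-N}\int_{\partial B_r}v_r^2-4P-2r^{2-N}\int_{B_r}g\,y\cdot\nabla v .\end{aligned}\tag{4}$$
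Hence the Weiss-type quantity $\Phi_\gamma=r^{-2\gamma}(D-2P-\gamma h)$ satisfies
$$r^{1+2\gamma}\Phi_\gamma'=2r^{1-N}\!\int_{\partial B_r}\!(rv_r-\gamma v)^2+(6\gamma-4)P-2r^{2-N}\!\int_{B_r}\!g\,(y\cdot\nabla v-\gamma v). \tag{5}$$
For $H^1$ functions satisfying (2) weakly, these formulas hold for almost every $r$.

**Definition.** Let $\mathcal A_f(U)$ consist of the $v\in L^2_{\rm loc}(U)$ with the following property. For each $U'\Subset U$ there are positive $v_j\in C^2(\overline{U'})$ and constants $0\le f_j\to f$ such that
$$v_j\to v\quad\text{and}\quad g_j:=\Delta v_j-f_jv_j^{-2}\to0\qquad\text{in }L^2(U').$$

These classes are closed under $L^2_{\rm loc}$ convergence of $v$ together with convergence of $f$. If $v\in\mathcal A_f$, then $a^{-1}v(x+r\,\cdot)\in\mathcal A_{fr^2/a^3}$. Every member is nonnegative and subharmonic. We use its upper semicontinuous representative, for which every point is an $L^2$ Lebesgue point. When $f=0$, we interpret $f/v$ as $0$.

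**Lemma 1.** *There are $\delta,r_*>0$, depending only on $N$, with the following property. If $v\in\mathcal A_f(B_5)$, $f<\delta^2$ and $\|v-1\|_{L^2(B_4)}<\delta$, then $v\ge\frac12$ and $\Delta v=fv^{-2}$ in $B_{r_*}$.*

*Proof.* We choose $\gamma\in(0,\frac14]$ small and then $\delta\ll\gamma$. The constants $c,C$ depend only on $N$. In Steps 1–3 we work with an approximant $v_j$ on $B_4$, with $j$ large, and omit the index.

*Step 1: the exceptional set.* For $x\in B_1$, let
$$\rho(x)=\sup\Big\{r\in(0,2]:\int_{B_r(x)}g^2\ge\delta^2r^{N-2}\Big\},\qquad \sup\emptyset=0.$$
For large $j$ we have $\rho\le1/10$. For $\rho(x)<r\le2$, (2) gives
$$rm'=\tfrac12r^{-N}\int_{B_r(x)}(r^2-|y|^2)\Delta v^2\ge-\delta r\sqrt m .$$
Thus $m\le C$ on this range. By (3) and Cauchy–Schwarz,
$$D\le C,\qquad \int_{B_r(x)}\mu\le Cr^{N-2},\qquad P\le C\delta r\qquad(\rho(x)<r\le1). \tag{6}$$

Let $G=\{x\in B_1:\rho(x)=0\}$. By Vitali's lemma, $B_1\setminus G$ is covered by balls $B_{5\rho_i}(x_i)$, where $\rho_i=\rho(x_i)>0$ and the $B_{\rho_i}(x_i)$ are disjoint. Therefore
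$$|B_1\setminus G|+\int_{B_1\setminus G}\mu\le C\sum_i\rho_i^{N-2}\le C\delta^{-2}\|g\|_2^2 . \tag{7}$$

*Step 2: small relative oscillation.* Let $x\in G$. By (5) and (6), $\Phi_\gamma'\ge-C\delta r^{-2\gamma}$ on $(0,1]$. Testing (2) with a cutoff and writing $\Delta v^2=\Delta(v^2-1)$ gives $D(1)\le C\delta$. Since $h=Nm+rm'$, we also have $h(1)\ge c$. It follows that
$$r^{-2\gamma}(D-\gamma h)\le\Phi_\gamma(1)+C\delta\le C\delta-c\gamma<0\qquad(0<r\le1).$$
As $h\le Nm+2\sqrt{mD}$, we obtain $D\le C\gamma m$.

Let $Q_0$ be the cube of diameter $1$ centred at $0$, and write $v_Q$ for the mean of $v$ on $Q$. By Poincaré's inequality, every dyadic subcube $Q$ of $Q_0$ that meets $G$ satisfies
$$\int_Q|v-v_Q|\le\varepsilon v_Q|Q|,\qquad \varepsilon=C\sqrt\gamma . \tag{8}$$

*Step 3: a John–Nirenberg iteration.* Inside such a $Q$, select the maximal dyadic cubes $Q'$ with $v_{Q'}<v_Q/2$. Their total measure is at most $2\varepsilon|Q|$, and $v\ge v_Q/2$ outside them. If $Q'$ meets $G$, then (8) for its parent gives $v_{Q'}\ge v_Q/4$, provided $2^N\varepsilon\le\frac12$. Repeating the selection in the cubes that meet $G$ yields
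$$|G\cap Q_0\cap\{v<4^{-k}v_{Q_0}\}|\le(2\varepsilon)^k .$$
Fix $\gamma$ so that $2\varepsilon\le4^{-4N-1}$. Since $v_{Q_0}\ge\frac12$, we get $\int_{G\cap Q_0}v^{-4N}\le C$.

*Step 4: the limit.* Restore the index. The last bound and (7) imply that $\int_{Q_0}v^{-4N}\le C$ and that $f_jv_j^{-2}\to fv^{-2}$ in $L^1(Q_0)$. Thus $\Delta v=fv^{-2}$ in $Q_0$, with $\|\Delta v\|_{L^{2N}(Q_0)}\le C\delta^2$. Interior estimates give $|v-1|\le C\delta$ on a fixed smaller ball. ∎

**Lemma 2.**

*(a) Every $v\in\mathcal A_f(U)$ is continuous, solves $\Delta v=fv^{-2}$ classically on $\{v>0\}$, and satisfies (2) weakly in $U$ with $g=0$. If $f>0$, then $v^{-2}\in L^1_{\rm loc}$.*

*(b) If $v_k\in\mathcal A_{f_k}$ is bounded in $L^2_{\rm loc}$ and $f_k\to f$, then a subsequence converges locally uniformly and in $H^1_{\rm loc}$ to a member of $\mathcal A_f$.*

*Proof.* (a) If $v(x)>0$, Lemma 1 applies to $v(x+r\,\cdot)/v(x)$ for small $r$. At zeros, continuity follows from upper semicontinuity.

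By (3), the approximants are locally bounded in $H^1$, and $\int(f_j/v_j)^2\le Cf_j$ locally. If $f>0$, Fatou's lemma gives $v^{-2}\in L^1_{\rm loc}$. In either case, $f_j/v_j\to f/v$ in $L^1_{\rm loc}$.

Test the equation on $\{v>0\}$ with $\eta(v-s)_+$, where $\eta\in C_c^\infty$, and let $s\downarrow0$. This proves the first identity in (2) for $v$. Comparing it with the same identity for $v_j$ gives $\int\eta|\nabla v_j|^2\to\int\eta|\nabla v|^2$. So the convergence is strong in $H^1_{\rm loc}$, and the second identity passes to the limit.

(b) The same argument gives a subsequence converging in $H^1_{\rm loc}$. Near a point where the limit is positive, Lemma 1 and elliptic estimates give uniform convergence. Near a zero of the limit, the sub-mean value inequality makes $v_k$ uniformly small for large $k$. ∎

The next lemma is a version of the Liouville theorem used in [11, 6]. Its proof uses Almgren's frequency and Federer's dimension reduction.

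**Lemma 3.** *Let $U$ be connected and $0\not\equiv v\in\mathcal A_0(U)$. Then $v>0$ almost everywhere. If $U=\mathbb R^N$ and $v\le C(1+|x|)^{2/3}$, then $v$ is constant.*

*Proof.* By (4) and Cauchy–Schwarz, $rh'=2D$ and $D/h$ is nondecreasing where $h>0$. So $h(R)>0$ implies a lower bound $h(r)\ge cr^K$ for $r<R$. If $v$ vanished to infinite order at a point, it would therefore vanish on every ball in $U$ about that point, and then on $U$ by connectedness.

At a density point of $\{v=0\}$, the sub-mean value inequality gives $\sup_{B_{r/2}}v\le o(1)\sup_{B_r}v$. This forces vanishing to infinite order. Hence $|\{v=0\}|=0$.

For the second claim, a positive $v$ is harmonic and thus constant. Suppose there is a nonzero entire member of $\mathcal A_0$ with the stated growth and with a zero. Choose one whose subspace $L$ of translation invariances has maximal dimension.

The growth bound forces $D/h\le2/3$ for every centre and radius. At a zero $x$, Lemma 2 gives a limit of $v(x+r\,\cdot)/\sqrt{h(r)}$ along a sequence $r\to0$. This limit is nonzero, is $L$-invariant, vanishes at $0$, and has constant frequency $d$. By (5) it is homogeneous of degree $d$, with $0<d\le2/3$. We may therefore assume that $v$ is itself homogeneous.

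If $v$ had a zero $x\notin L$, rescaling Euler's identity at $x$ would show that a blow-up there is also invariant along $x$. This contradicts maximality, so $\{v=0\}=L$.

If $\operatorname{codim}L\ge2$, then $L$ is removable, and $v$ is a nonzero harmonic function with an interior minimum $0$. If $\operatorname{codim}L=1$, then $v$ is linear on each side of $L$, so $d=1$. Both are impossible. ∎

**Lemma 4.** *Let $f>0$ and $v\in\mathcal A_f(U)$. Then $v^{3/2}$ is locally Lipschitz, $\Delta v=fv^{-2}$ in distributions on $U$, and $v^{-1}\in L^q_{\rm loc}$ for every $q<3$.*

The blow-up argument below follows [6]. Finer estimates for Hölder continuous stationary solutions are in [13].

*Proof.* Normalize $f=1$.

*Hölder bound.* Fix a compact set $K$ and a small $r_0$. Let $(x_k,r_k)$ maximize $r^{-2/3}\operatorname{osc}_{B_r(x)}v$ over $K\times[1/k,r_0]$. Suppose that these maxima tend to infinity, so that $r_k\to0$. Put
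$$a_k=\operatorname{osc}_{B_{r_k}(x_k)}v,\qquad V_k=v(x_k+r_k\,\cdot)/a_k.$$
The coefficient of $V_k$ is $r_k^2/a_k^3\to0$. Moreover, $\operatorname{osc}_{B_1}V_k=1$ and $\operatorname{osc}_{B_R}V_k\le R^{2/3}$ for $1\le R\le r_0/r_k$.

If $V_k(0)$ has a bounded subsequence, Lemmas 2 and 3 give a contradiction. Otherwise, a subsequence of $V_k-V_k(0)$ converges to a nonconstant entire harmonic function of sublinear growth, which is also impossible. Thus $v\in C^{2/3}_{\rm loc}$.

If $v(x)=a>0$, then $a/2\le v\le2a$ on a ball of radius $ca^{3/2}$ about $x$. The interior gradient estimate gives $|\nabla v(x)|\le Ca^{-1/2}$. Hence $v^{3/2}$ is locally Lipschitz.

*The equation.* Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Test the equation on $\{v>0\}$ with $\eta\chi(v/s)$. The term containing $\chi'$ is at most $C\int_{\{v<2s\}}|\eta|v^{-2}$, which tends to $0$ with $s$.

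*Integrability.* If $N=1$, the Hölder bound and $v^{-2}\in L^1_{\rm loc}$ exclude zeros. Let $N\ge2$ and fix $d\in(N-2,N)$. For fixed $A$, the family
$$\mathcal K=\{V\in\mathcal A_1(B_2):[V]_{C^{2/3}}\le A,\ \min_{\overline B_1}V\le1\}$$
is compact under uniform convergence.

By (DWW), for each $V\in\mathcal K$ the set $\{V=0\}\cap\overline B_1$ has a finite cover by open balls with centres in $\overline B_1$, radii $r_i\le\frac12$, and $\sum r_i^d\le1$. The same balls cover a small sublevel set in $\overline B_1$ of every nearby function. By compactness there are $s_0,\rho_0\in(0,1)$ such that, for every $V\in\mathcal K$, the set $\{V\le s_0\}\cap\overline B_1$ has such a cover with all $r_i\ge\rho_0$.

Start with a ball whose double is compactly contained in $U$, and let $A$ be the Hölder constant of $v$ on that double. Whenever a ball of radius $r$ meets $\{v\le s\}$ and $s\le s_0r^{2/3}$, replace it by the rescaled cover. Discard balls that miss $\{v\le s\}$. The doubled balls stay inside the original double, and $\sum r_i^d$ does not increase. For small $s$, the process stops with all radii at most $Cs^{3/2}$. Thus, locally,
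$$|\{v\le s\}|\le Cs^{3(N-d)/2}.$$
Taking $d$ close to $N-2$ proves the claim. ∎

## 3. Proof of Theorem A

Let $v\in C^2(\overline\Omega)$ satisfy $0<v\le1$ and $v|_{\partial\Omega}=1$. On the boundary, $S\nu=\frac12v_\nu^2\nu$. So (2) gives the Rellich identity
$$\int_{\partial\Omega}v_\nu^2\,X\cdot\nu=2\int_\Omega\big(S:DX+g\,X\cdot\nabla v\big) \tag{9}$$
for smooth vector fields $X$.

Put $M=\int_\Omega\mu$ and $K=1+\|g\|_2$. We have
$$\int_\Omega|\nabla v|^2=\int_\Omega(1-v)\Delta v\le M+CK.$$
Take $X=\nu$ on $\partial\Omega$ in (9). Since $0\le f/v-f\le\mu$, we get $\int_{\partial\Omega}v_\nu^2\le C(M+K^2)$. Then
$$M=\int_{\partial\Omega}v_\nu-\int_\Omega g\le C(\sqrt M+K).$$
Consequently, with $C=C(\Omega)$,
$$M+\int_\Omega|\nabla v|^2+\Big(\int_{\partial\Omega}v_\nu^2\Big)^{1/2}\le C(1+\|g\|_2). \tag{10}$$

**Proposition 5.** *Let $v_j$ be functions as above, let $f_j=\lambda H(v_j)^{-2}$, and suppose $\|g_j\|_{L^2(\Omega)}\to0$. Then a subsequence converges weakly in $H^1(\Omega)$ to a generalized steady state with parameter $\lambda$.*

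*Proof. Step 1: the coefficient does not vanish.* By (10), along a subsequence, $f_j\to f$ and $v_j\to v$ weakly in $H^1$ and almost everywhere. Here $v\in\mathcal A_f(\Omega)$ and $1-v\in H_0^1$, so $v\not\equiv0$.

Suppose $f=0$. Then $v>0$ almost everywhere by Lemma 3. The functions $\sqrt{f_j}/v_j$ tend to $0$ almost everywhere and are bounded in $L^2(\Omega)$ by (10). They therefore tend to $0$ in $L^1$. This gives $\sqrt\lambda=\sqrt{f_j}\,H(v_j)\to0$, a contradiction.

Hence $f>0$. Now $1/v_j$ is bounded in $L^2(\Omega)$ and converges to $1/v$ in $L^1(\Omega)$. In particular, $fH(v)^2=\lambda$. By Lemma 4 and boundary regularity, it remains to show that $v\ge\frac12$ near $\partial\Omega$.

*Step 2: boundary density bounds.* Pass to weak limits of measures on $\overline\Omega$:
$$\nabla v_j\otimes\nabla v_j\,dx\rightharpoonup\sigma,\qquad (\partial_\nu v_j)^2\,d\mathcal H^{N-1}|_{\partial\Omega}\rightharpoonup\beta .$$
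Set $e=\operatorname{tr}\sigma\ge|\nabla v|^2dx$ and $F=(f/v-f)1_\Omega$. Identity (9) becomes
$$\int X\cdot\nu\,d\beta=2\int DX:d\sigma-\int\operatorname{div}X\,de+2\int F\operatorname{div}X\,dx. \tag{11}$$
For small balls centred at $p\in\partial\Omega$, put
$$\theta(r)=r^{2-N}\Big(e(B_r)+\int_{B_r\cap\Omega}fv^{-2}\Big),\qquad n(r)=r^{3-N}\beta(B_r).$$
All constants below are uniform in $p$.

For $z=p+r\nu(p)$, the ball $B_r(z)$ misses $\Omega$. Hence
$$\eta=(9-|x-z|^2/r^2)_+^{4N+2}$$
is subharmonic in $\Omega$. It is at least $1$ on $B_r(p)$ and is supported in $B_{5r}(p)$. Since $v_j\le1$, Green's formula bounds both $\int_\Omega\eta\Delta v_j$ and $\int_\Omega\eta\Delta(v_j^2/2)$ above by $\int_{\partial\Omega}\eta\,\partial_\nu v_j$. Using (2) and Cauchy–Schwarz and passing to the limit, we get
$$\theta(r)\le Cn(5r)^{1/2}. \tag{12}$$

Taking $X$ in (11) to be a cutoff times $\nu(p)$ gives $n(r)\le C\theta(2r)$. Thus $n(r)\le Cn(10r)^{1/2}$. Iterating down from a fixed scale shows that $n,\theta\le C$. Cauchy–Schwarz then gives $\int_{B_r}F\le Cr^{N-1}$.

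*Step 3: the boundary density is zero.* Let $\phi$ be smooth and nonincreasing, with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$. Write $s=|x-p|/r$ and $\omega=(x-p)/|x-p|$, and define
$$\Theta(p,r)=r^{2-N}\int\phi(s)\,de,\qquad R(r)=r^{2-N}\int s|\phi'(s)|\,(\omega\otimes\omega):d\sigma .$$

Use $X=\phi(s)(x-p)$ in (11). Since $|X\cdot\nu|\le Cr^2$ on $\partial\Omega$, we obtain
$$r\,\partial_r\Theta=2R+O(r).$$
So $\Theta+Cr$ is nondecreasing in $r$, and $R(r)/r$ is integrable near $0$.

Next use $X=\phi(s)\nu(p)$. On $\overline\Omega\cap B_r(p)$ we have $\omega\cdot\nu(p)\le Cr$, and therefore $-\operatorname{div}X\le C$. Applying Cauchy–Schwarz to the term containing $\sigma$ gives
$$n(r/2)\le C\big(R(r)^{1/2}+r\big).$$
Thus $\liminf_{r\to0}n(r)=0$. By (12) and monotonicity, $\Theta(p,r)+Cr\downarrow0$ as $r\downarrow0$. Dini's theorem makes this convergence uniform in $p$.

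Poincaré's inequality gives
$$r^{-N}\int_{B_{r/2}(p)\cap\Omega}(1-v)^2\le C\,\Theta(p,r).$$
Hence Lemma 1 applies to $v(x+\frac d5\,\cdot)$ whenever $d=\operatorname{dist}(x,\partial\Omega)$ is small. It gives $v(x)\ge\frac12$. ∎

*Proof of Theorem A.* Let $v$ be a generalized steady state and $f=\lambda H(v)^{-2}$. Then $|\nabla v|^2+|S|\le C/v$. Testing the equation with $\eta v$ gives the first identity in (2). For the second, test $\operatorname{div}S=0$ on $\{v>0\}$ with $\chi(v/s)X$. The cutoff error is at most $C\int_{\{v<2s\}}v^{-5/2}\to0$.

So (2), (9) and (10) hold for $v$ with $g=0$. Writing $J=\int_\Omega v^{-1}$, we have $J\ge|\Omega|$ and $fJ^2\le|\Omega|M$. Therefore
$$\lambda=f(1+\alpha J)^2\le\frac{(1+\alpha|\Omega|)^2}{|\Omega|}\,M\le C(\Omega,\alpha). \tag{13}$$
This proves part 1.

For a solution of (1), the function $v=1-u(\cdot,t)$ has error $g=-u_t$. The energy
$$E=\frac12\int_\Omega|\nabla v|^2+\frac{\lambda}{\alpha H(v)}\ge0$$
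satisfies $E'=-\|g\|_2^2$. If $T=\infty$, then $\|g(t_j)\|_2\to0$ along some $t_j\to\infty$, and Proposition 5 proves part 3.

If $\lambda>\lambda^\sharp$, Proposition 5 gives a constant $\delta_0>0$ such that $\|g\|_2\ge\delta_0$ for all solutions at all positive times. By (10), $1+E\le C\|g\|_2$. Thus
$$\frac d{dt}\frac1{1+E}\ge C^{-2}\qquad\text{on }(0,T).$$
Since $0<(1+E)^{-1}\le1$, we conclude that $T\le C^2$. ∎

**Remark.** Suppose $N\ge2$ and $x\cdot\nu\ge a|\partial\Omega|>0$ on $\partial\Omega$. For a generalized steady state, (9) with $X=x$ gives
$$aM^2\le2Nf(J-|\Omega|)\le \frac{NfJ^2}{2|\Omega|}\le \frac{NM}2.$$
By (13), all solutions quench once $\lambda>N(1+\alpha|\Omega|)^2/(2a|\Omega|)$. For $\alpha=1$, this contains the range $\lambda>N(1+|\Omega|)^4/(2a|\Omega|^2)$ considered in [14].

## 4. Balls: proof of Theorem B(a)

If $N=1$, the conditions $v\in C^{2/3}$ and $v^{-2}\in L^1$ exclude zeros. From now on let $N\ge2$, and let $v$ be a generalized steady state with a zero. We must show that its parameter satisfies $\lambda\le\lambda^*$.

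Put $w=f^{-1/3}v$. Then $\Delta w=w^{-2}$, and $w=b:=f^{-1/3}$ on $\partial\Omega$. We have $w<b$ in $\Omega$, $w_\nu>0$ on $\partial\Omega$, and
$$\lambda=\Lambda(w,\Omega):=b^{-3}\Big(1+\alpha b\int_\Omega w^{-1}\Big)^2 .$$
Conversely, any positive solution of $\Delta w=w^{-2}$ with constant boundary value $b$ gives a classical steady state $w/b$ with this parameter.

**Radial solutions.** We recall the classical Emden–Fowler analysis. A continuous radial solution on a ball satisfies $r^{N-1}w'=\int_0^rs^{N-1}w^{-2}\,ds$. It is therefore increasing, with $w'\ge rw^{-2}/N$, and so
$$w^3\ge\frac{3r^2}{2N}. \tag{14}$$
Set $w=r^{2/3}z(t)$, $t=\log r$ and $\kappa=\frac23(N-\frac43)$. Then
$$z''+(N-\tfrac23)z'+\kappa z=z^{-2}.$$
The energy $\frac12z'^2+\frac\kappa2z^2+z^{-1}$ is proper and strictly decreases along nonconstant orbits. Its minimum is at the unique equilibrium $z_*=\kappa^{-1/3}$. Hence every orbit tends to $z_*$ as $t\to+\infty$, and an orbit that stays in a compact set as $t\to-\infty$ is constant.

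Let $W_1$ be the entire radial solution with $W_1(0)=1$, and put
$$W_\varepsilon(x)=\varepsilon^{2/3}W_1(x/\varepsilon),\qquad W_0(x)=z_*|x|^{2/3}.$$
Then $W_\varepsilon\to W_0$ locally uniformly, and smoothly away from $0$.

If our $w$ is radial, its only zero is the origin. By (14) and the Lipschitz bound on $w^{3/2}$, its orbit stays in a compact set as $t\to-\infty$. Thus $w=W_0$. Dominated convergence, using (14), gives $\Lambda(W_\varepsilon,\Omega)\to\lambda$, so $\lambda\le\lambda^*$.

**Symmetry.** It remains to prove that $v$ is radial when $\Omega=B_R$. Extend $u=1-v$ by zero, and write $v^t=1-u^t$ for a continuous Steiner symmetrization. Applying (Br) to the Lipschitz function $1-(1-u)^{3/2}$ gives $|v^{3/2}-(v^t)^{3/2}|\le Ct$. With $a=\min(v,v^t)$ and $A=\max(v,v^t)$, this implies $A-a\le CtA^{-1/2}$.

Test the equation with $u-u^t\in H_0^1\cap L^\infty$, and use $\int_\Omega1/v^t=\int_\Omega1/v$. We obtain
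$$0\le\tfrac12\big(\|\nabla u\|_2^2-\|\nabla u^t\|_2^2\big)\le f\int_\Omega\frac{v^t-v}{v^2}=f\int_\Omega\frac{(v^t-v)^2}{v^2v^t}.$$
The last integrand is at most
$$\frac{(A-a)^2}{a^2A}\le\frac{(A-a)^{7/6}}{a^2A^{1/6}}\le Ct^{7/6}a^{-11/4}.$$
By equimeasurability, $\int a^{-11/4}\le2\int v^{-11/4}<\infty$. The energy deficit is therefore $O(t^{7/6})$ in every direction. By (Br), $v$ is radial about some point $x_0$ on an open annulus in $\{v>0\}$.

By the maximum principle, every component of $\{v>0\}$ reaches $\partial B_R$. This set is therefore connected, and $v$ is real analytic on it. Hence every rotation field about $x_0$ annihilates $v$ throughout $\{v>0\}$. On $\partial B_R$, the gradient of $v$ is a nonzero multiple of $x$, which forces $x_0=0$. By continuity, $v$ is radial. ∎

## 5. Planar domains: proof of Theorem B(b), (c)

Keep the normalization $w$ from Section 4. Let $N=2$ and $Z=\{w=0\}\ne\emptyset$. Note that $2|x|^2W_0^{-3}=8/9$.

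In cylindrical coordinates $(t,\vartheta)$, with $t=\log|x|$, set
$$\mathcal L=\partial_t^2+\partial_\vartheta^2+\tfrac89,\qquad Y_a=e^{at}L^2(\mathbb R\times S^1).$$
The characteristic exponents of $\mathcal L$ on the Fourier mode $k$ are $\pm\sqrt{k^2-8/9}$. Their real parts are $0$ for $k=0$ and $\pm\frac13$ for $|k|=1$. For $|k|\ge2$ they have modulus greater than $\frac74$. The Fourier transform gives the following standard fact, which also applies to any subset of the modes.

**(F)** If $a$ is not one of these real parts, $\mathcal L$ has a bounded inverse on $Y_a$. The inverses for $a$ and $a'$ agree on $Y_a\cap Y_{a'}$ if no such real part lies between $a$ and $a'$.

### 5.1. The shape of a rupture

Discreteness of $Z$ is known from [6]. The analysis of the angular equation is in the spirit of [4].

**Lemma 6.** *The set $Z$ is finite, and $w(x)=W_0(x-p)+O(|x-p|^{3/2})$ near each $p\in Z$.*

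*Proof.* Take $p=0$. Since $w\le C|x|^{2/3}$, (2) and (3) give $h+D+P\le Cr^{4/3}$ and $\int_{B_r}w^{-2}\le Cr^{2/3}$. Thus $\Phi_{2/3}$ is bounded, and (5) shows that
$$\int_{B_{r_0}}|x|^{-10/3}\big(x\cdot\nabla w-\tfrac23w\big)^2<\infty$$
for small $r_0$.

The rescalings $r^{-2/3}w(r\,\cdot)$ are locally precompact in the uniform norm. By the last estimate, every limit as $r\to0$ has the form $|x|^{2/3}\varphi(\vartheta)$. Here $\varphi\in C^{2/3}$, and $\varphi^{-2}\in L^1$ by Fatou's lemma. So $\varphi>0$ and
$$\varphi''+\tfrac49\varphi=\varphi^{-2}.$$

Suppose $\varphi$ is nonconstant, with minimum $a$ and maximum $A$. Its first integral is
$$\varphi'^2=\frac4{9\varphi}(\varphi-a)(A-\varphi)(\varphi+a+A).$$
Its least period is therefore
$$3\int_a^A\Gamma\Big(\frac s{a+A}\Big)\frac{ds}{\sqrt{(s-a)(A-s)}},\qquad \Gamma(x)=\sqrt{\frac x{1+x}}.$$
The measure in this integral has mass $\pi$ and mean $(a+A)/2$. The function $\Gamma$ is concave, and $\Gamma(x)\ge x/\sqrt2$ on $[0,1]$. Hence the period lies in $[3\pi/(2\sqrt2),\sqrt3\pi]\subset(\pi,2\pi)$, so it cannot divide $2\pi$.

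Thus $w/W_0\to1$ at $0$. In particular, the points of the compact set $Z$ are isolated.

The difference $\xi=w-W_0$ is $O(e^{2t/3})$ and satisfies $\mathcal L\xi=o(1)\xi$ as $t\to-\infty$. Cutting off to a sufficiently small disc gives $\tilde\xi\in Y_{1/2}$ with $\mathcal L\tilde\xi=c\tilde\xi+\zeta$. Here $\zeta$ has compact support in the cylinder, and $\|c\|_\infty$ is as small as we wish. By (F), the Neumann series for $\tilde\xi$ converges in both $Y_{1/2}$ and $Y_{3/2}$. Local elliptic estimates now give $\xi=O(e^{3t/2})$. ∎

### 5.2. Symmetric domains

Fix $\tau=\sqrt{7/6}$. The proof below adapts the moving plane argument of [2] and the nodal domain argument of [5].

**Lemma 7.** *Let $\Omega$ be convex and symmetric about both coordinate axes. Then $Z=\{0\}$ and $w$ is even in each variable. Moreover, the only function $\psi$ that is even in each variable and satisfies*
$$\Delta\psi+2w^{-3}\psi=0\ \text{ in }\Omega\setminus\{0\},\qquad \psi|_{\partial\Omega}=0,\qquad \int_{\partial\Omega}\psi_\nu=0,\qquad |x|^{\tau-1}\psi\in L^2$$
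*is $\psi=0$.*

*Proof. Symmetry.* Let $s_0=\max(0,\max_{p\in Z}p_1)$. On the cap $\Omega\cap\{x_1>s\}$, put $z_s=w(x)-w(2s-x_1,x_2)$.

For $s>s_0$, the function $w$ has a positive lower bound on the cap. On $\{z_s<0\}$, the function $z_s$ therefore solves a linear equation with bounded coefficient, so the maximum principle for sets of small measure applies. If $z_s\ge0$ and $s>0$, then $z_s$ is superharmonic and nontrivial, hence positive. The usual continuation argument gives $z_s>0$ for all $s>s_0$.

If $s_0>0$, choose $p\in Z$ with $p_1=s_0$. Hopf's lemma gives $z_{s_0}(p+re_1)\ge cr$, whereas Lemma 6 gives $O(r^{3/2})$. Thus $s_0=0$. Applying this in all four coordinate directions gives evenness and $Z=\{0\}$. Hopf's lemma also gives $\partial_iw>0$ in $\Omega\cap\{x_i>0\}$.

*Boundedness of $\psi$.* Near the origin, $\mathcal L\psi=O(e^{5t/6})\psi$. After a cutoff, $\psi\in Y_{-\tau}$, and (F) improves this to $\psi\in Y_{-1/2}$. Then $\mathcal L\psi\in Y_{1/3}$.

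Only even modes occur. The part with $|k|\ge2$ lies in $Y_{1/3}$ by (F). The zero mode solves $y''+\frac89y\in L^1$, so it is bounded. Local estimates show that $\psi$ is bounded.

*Nodal domains.* Suppose $\psi\not\equiv0$. No nodal domain $U$ of $\psi$ in $\Omega\setminus\{0\}$ can lie in a half-plane $\{\pm x_i>0\}$. Indeed, suppose $U\subset\{x_1>0\}$. Let $\eta_k$ be logarithmic cutoffs that vanish near $0$, with $\eta_k\to1$ and $\|\nabla\eta_k\|_2\to0$. Since $\partial_1w$ is a positive solution of the linearized equation on the half-domain, Picone's inequality gives
$$\int_U(\partial_1w)^2\Big|\nabla\frac{\eta_k\psi}{\partial_1w}\Big|^2\le\int_U\big(|\nabla(\eta_k\psi)|^2-2w^{-3}\eta_k^2\psi^2\big)=\int_U\psi^2|\nabla\eta_k|^2\to0.$$
So $\psi=c\,\partial_1w$ with $c\ne0$ on $U$, and on the whole half-domain by analyticity. This contradicts $\psi=0$ at a rightmost boundary point.

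Every nodal domain therefore meets both axes. By evenness it is invariant under both reflections, and hence under $x\mapsto-x$.

By unique continuation, $\psi_\nu\not\equiv0$. As its integral vanishes, it has opposite signs at two boundary points $p_+$ and $p_-$. The nodal domain adjacent to $p_+$ contains an arc joining $p_+$ to $-p_+$. A different nodal domain contains an arc joining $p_-$ to $-p_-$. These two pairs of points alternate on $\partial\Omega$, so the arcs intersect, a contradiction. ∎

### 5.3. Removing the ruptures

**Proposition 8.** *For any smooth bounded planar $\Omega$, there are positive smooth solutions $\tilde w_\varepsilon$ of $\Delta\tilde w_\varepsilon=\tilde w_\varepsilon^{-2}$ in $\Omega$ such that, as $\varepsilon\to0$:*

- *$\tilde w_\varepsilon\to w$ uniformly on $\overline\Omega$ and in $C^\infty_{\rm loc}(\Omega\setminus Z)$;*
- *$\tilde w_\varepsilon^{-1}\to w^{-1}$ in $L^1(\Omega)$.*

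*In the setting of Lemma 7, $\tilde w_\varepsilon$ can be chosen constant on $\partial\Omega$.*

*Proof.* Let $\rho$ be a smooth positive function on $\mathbb R^2\setminus Z$ that equals $|x-p|$ near each $p\in Z$. In the symmetric case, take $\rho=|x|$ and use only functions even in each variable. Define the norms
$$\|\phi\|_{\mathcal X}=\|\rho^{-\tau-1}\phi\|_{L^2(\Omega)}+\|\rho^{-\tau}\phi\|_{L^\infty(\Omega)},\qquad \|\zeta\|_{\mathcal Y}=\|\rho^{1-\tau}\zeta\|_{L^2(\Omega)}.$$

*Step 1: an approximate solution.* Let $\eta$ be a radial cutoff equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. Put
$$w_\varepsilon=w+\sum_{p\in Z}\big[\eta\,(W_\varepsilon-W_0)\big](\cdot-p),\qquad V_\varepsilon=2w_\varepsilon^{-3},\qquad L_\varepsilon=\Delta+V_\varepsilon.$$
By (14), $W_\varepsilon^3\ge\frac34|x|^2$. By Lemma 6 we can therefore fix $r_0$ so that, for all small $\varepsilon$,
$$w_\varepsilon\ge c\rho^{2/3}\ \text{ in }\Omega,\qquad \big|\rho^2V_\varepsilon-\tfrac43\big|\le\tfrac75\ \text{ in each }B_{r_0}(p). \tag{15}$$

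The error $E_\varepsilon=\Delta w_\varepsilon-w_\varepsilon^{-2}$ tends to zero uniformly away from $Z$. Near a rupture, with $\xi=w-W_0$,
$$E_\varepsilon=\big[(W_0+\xi)^{-2}-W_0^{-2}\big]-\big[(W_\varepsilon+\xi)^{-2}-W_\varepsilon^{-2}\big]=O(\rho^{-1/2})$$
uniformly in $\varepsilon$. Since $\tau<3/2$, dominated convergence gives $\|E_\varepsilon\|_{\mathcal Y}\to0$.

*Step 2: an adjoint estimate.* We use one of two test spaces.

- In the general case, extend $V_\varepsilon$ by zero, take a disc $B\supset\overline\Omega$, and let $\mathcal D=C_c^\infty(B\setminus Z)$.
- In the symmetric case, let $\mathcal D$ consist of the even $\psi\in C^\infty(\overline\Omega)$ that vanish near $0$ and on $\partial\Omega$ and satisfy $\int_{\partial\Omega}\psi_\nu=0$.

We claim that, uniformly for small $\varepsilon$,
$$\|\rho^{\tau-1}\psi\|_2\le C\|\rho^{\tau+1}L_\varepsilon\psi\|_2\qquad(\psi\in\mathcal D). \tag{16}$$

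First let $\psi$ be supported in $B_{r_0}(p)$, and put $\Psi=e^{\tau t}\psi$. The two norms in (16) are the cylinder $L^2$ norms of $\Psi$ and of $((\partial_t-\tau)^2+\partial_\vartheta^2+\rho^2V_\varepsilon)\Psi$. With $\rho^2V_\varepsilon$ replaced by $4/3$, the symbol has squared modulus
$$\big(\tfrac52-k^2-s^2\big)^2+\tfrac{14}3s^2\ge\tfrac94\qquad(k\in\mathbb Z,\ s\in\mathbb R).$$
By (15), estimate (16) holds for such $\psi$ with $C=(\frac32-\frac75)^{-1}=10$.

Now suppose the claim fails along $\varepsilon_j\to0$, with $\|\rho^{\tau-1}\psi_j\|_2=1$. Away from $Z$, the $\psi_j$ are bounded in $H^2$. A subsequence converges there, weakly in $H^2$ and strongly in $H^1$, to a solution $\psi$ of $L_0\psi=0$.

In the general case, $\psi$ solves this equation on $\mathbb R^2\setminus Z$ and vanishes outside $B$, so $\psi=0$ by unique continuation [1]. In the symmetric case, $\psi=0$ by Lemma 7. Applying the local estimate to cutoffs of $\psi_j$ then gives $\|\rho^{\tau-1}\psi_j\|_2\to0$. This contradiction proves (16).

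*Step 3: a right inverse.* Let $\zeta\in\mathcal Y$, extended by zero. By (16) and the Riesz representation theorem, there is a function $\phi$, depending linearly on $\zeta$, with
$$\int\phi\,L_\varepsilon\psi=\int\zeta\psi\quad(\psi\in\mathcal D),\qquad \|\rho^{-\tau-1}\phi\|_2\le C\|\zeta\|_{\mathcal Y}.$$
In particular, $L_\varepsilon\phi=\zeta$ away from $Z$.

In the symmetric case, removing the constraint $\int_{\partial\Omega}\psi_\nu=0$ introduces a multiplier $c$:
$$\int\phi\,L_\varepsilon\psi-\int\zeta\psi=c\int_{\partial\Omega}\psi_\nu.$$
Testing with one fixed $\psi$ gives $|c|\le C\|\zeta\|_{\mathcal Y}$. This identity is the very weak form of the boundary condition $\phi=c$. Hence $\phi$ is $H^2$ up to $\partial\Omega$ and equals $c$ there.

In both cases, scaled $H^2$ estimates and the embedding $H^2\subset L^\infty$ give $\|\phi\|_{\mathcal X}\le C\|\zeta\|_{\mathcal Y}$. Write $\phi=R_\varepsilon\zeta$.

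*Step 4: the nonlinear problem.* Let
$$\mathcal Q(\phi)=(w_\varepsilon+\phi)^{-2}-w_\varepsilon^{-2}+2w_\varepsilon^{-3}\phi.$$
By (15) and $\tau>2/3$, on a small fixed ball of $\mathcal X$ we have $|\phi|\le w_\varepsilon/2$ and
$$\|\mathcal Q(\phi_1)-\mathcal Q(\phi_2)\|_{\mathcal Y}\le C(\|\phi_1\|_{\mathcal X}+\|\phi_2\|_{\mathcal X})\|\phi_1-\phi_2\|_{\mathcal X}.$$
The contraction principle gives a solution of $\phi_\varepsilon=R_\varepsilon(\mathcal Q(\phi_\varepsilon)-E_\varepsilon)$ with $\|\phi_\varepsilon\|_{\mathcal X}\to0$.

The function $\tilde w_\varepsilon=w_\varepsilon+\phi_\varepsilon$ solves the equation away from $Z$. For each $\varepsilon>0$ it is bounded above and bounded away from zero, so the points of $Z$ are removable. The asserted convergences follow from $\tilde w_\varepsilon\ge c\rho^{2/3}$ and interior estimates. In the symmetric case, both $w_\varepsilon$ and $\phi_\varepsilon$ are constant on $\partial\Omega$. ∎

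### 5.4. Conclusion

*Proof of Theorem B(b).* Proposition 8 gives classical steady states on $\Omega$ with parameters $\Lambda(\tilde w_\varepsilon,\Omega)\to\lambda$. Hence $\lambda\le\lambda^*$. ∎

*Proof of Theorem B(c).* For rational $\ell>0$, let $\mathcal O_\ell$ be the interior of $\{\Omega:\lambda^*(\Omega)>\ell\}$. Suppose that $\lambda^*(\Omega)<\ell<\lambda^\sharp(\Omega)$. Choose a generalized steady state, normalized as $w$, with $\Lambda(w,\Omega)>\ell$. It necessarily has a rupture.

Since $w_\nu>0$ on $\partial\Omega$, the domains $\{w<s\}$ tend smoothly to $\Omega$ as $s\uparrow b$. Fix a short closed interval of levels just below $b$, and then take $\varepsilon$ small. By Proposition 8, for all these levels the domain $\Omega_s=\{\tilde w_\varepsilon<s\}$ lies in any prescribed neighbourhood of $\Omega$, and $\Lambda(\tilde w_\varepsilon,\Omega_s)>\ell$.

Each Dirichlet eigenvalue of $-\Delta-2\tilde w_\varepsilon^{-3}$ on $\Omega_s$ is strictly decreasing in $s$. We can therefore choose $s$ so that none of them is zero. Pull the problem on nearby domains back to $\Omega_s$ and apply the implicit function theorem. It gives a positive solution with boundary value $s$ on every nearby domain, with $\Lambda$ varying continuously. Thus $\Omega_s\in\mathcal O_\ell$.

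It follows that $\Omega\in\overline{\mathcal O_\ell}\setminus\mathcal O_\ell$. This set is the boundary of an open set, so it is nowhere dense. The domains with $\lambda^\sharp>\lambda^*$ therefore lie in a countable union of nowhere dense sets. ∎

The last assertion of Theorem B now follows from Theorem A.
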